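\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\WW}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
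\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\SSS}{\mathcal S}
\newcommand{\const}{\mathrm{const}\,}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Hopf Bifurcation to Galloping Detonations for the\\ 1D Reactive Euler Equations with Reversible Kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study overdriven detonations of the inviscid reactive Euler (ZND) equations on the whole line, for a general equation of state and any number of reversible reactions. We prove that galloping detonations, i.e., exact time-periodic solutions with a single shock, bifurcate from the steady wave when zeros of Erpenbeck's stability function cross the imaginary axis. At a nondegenerate crossing they form a locally unique smooth branch. They also exist at multiple, resonant and non-transversal crossings. For two-step Arrhenius kinetics we verify the spectral assumptions and obtain bifurcation at an unbounded sequence of activation energies.

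The proof combines integration along characteristics with a Lyapunov--Schmidt procedure. The main difficulties are that the problem is quasilinear, that it has a free boundary and an unbounded domain, and that the oscillating shock emits an entropy wave which never decays. No smallness of the shock or of the heat release is required.
\end{abstract}

\section{Introduction}

\subsection{The problem}

The Zel'dovich--von Neumann--D\"oring (ZND) model describes a reacting gas without viscosity, heat conduction or diffusion. In the Lagrangian mass coordinate $y$ it reads
\begin{equation}\label{znd}
\pa_tv-\pa_yu=0,\qquad \pa_tu+\pa_yp=0,\qquad \pa_t\bigl(e+\tfrac12u^2\bigr)+\pa_y(pu)=0,\qquad \pa_tz=r.
\end{equation}
Here $u$ is the velocity, $z\in\R^N$ the composition and $r=r(p,s,z)$ the reaction rate. The enthalpy $h(p,s,z)$, a function of pressure, entropy and composition, determines the specific volume $v=h_p$, the temperature $T=h_s$, the internal energy $e=h-pv$ and the frozen Lagrangian sound speed $C=(-h_{pp})^{-1/2}$.

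A detonation consists of a shock, which runs into unburnt gas, and of a reaction zone behind it. When a parameter such as the activation energy is increased, steady detonations lose stability and begin to pulsate. These \emph{galloping} detonations have been computed since 1966 \cite{FW}, and they are interpreted as the result of a Hopf bifurcation \cite{BMR}. For the viscous equations this interpretation is a theorem of Texier and Zumbrun \cite{TZ}. For \eqref{znd} itself, the lack of a nonlinear bifurcation theory is the first issue raised in the survey \cite[Section 1.1]{Z3}.

Our aim is to prove the Hopf bifurcation theorem for \eqref{znd} on the whole line, for overdriven detonations whose reactions proceed to chemical equilibrium. We start from the method of Kmit and Recke \cite{KR2} for semilinear wave equations on an interval. They integrate along characteristics and observe that the composition of integrations along two different families is smoothing. This makes a Lyapunov--Schmidt reduction possible, although the operators do not depend continuously on the frequency. For \eqref{znd} there are three further obstacles.

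First, the characteristics depend on the unknown solution and on the unknown shock. We therefore prove the smoothing property uniformly for all nearby characteristic fields. This gives an inverse of the linearization which loses no derivative.

Second, the domain is unbounded, so smoothing does not imply compactness. We replace the Fredholm argument by a parametrix construction and by exponential dichotomies for finitely many Fourier modes.

Third, the entropy wave behind the shock is undamped, and its wavelength is unknown. In a frame attached to the shock, differentiation with respect to the frequency produces terms which grow with the distance. We avoid this by taking the label and the age of a gas particle as independent variables.

\subsection{Main results}

All data are $C^\infty$-smooth and depend smoothly on a real parameter $\mu$, which we often suppress. We assume $T>0$ and $h_{pp}<0$. Let the shock be the curve $t=\sigma(y)$. Ahead of it the gas is in a constant state, and there the reactions are switched off, as usual. By the Rankine--Hugoniot conditions, the state $U=(p,u,s,z)$ just behind the shock is a function $H(a)=(p_H,u_H,s_H,z_+)$ of the slowness $a=\sigma'$.

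We look for solutions of the form
\begin{equation}\label{ansatz}
\sigma'(y)=a(\theta),\qquad U=U(\theta,x),\qquad \theta=\ka y,\qquad x=t-\sigma(y)\ge0,
\end{equation}
which are $2\pi$-periodic in $\theta$, with unknown $\ka>0$. If $a_0$ is the mean value of $a$, such a solution is invariant under $(t,y)\mapsto(t+2\pi a_0/\ka,\,y+2\pi/\ka)$. Thus it is time-periodic in the frame moving with the mean speed of the shock. As shown in Section \ref{sec:trans}, the problem becomes
\begin{equation}\label{problem}
\pa_xU=\ka A(U,a)\pa_\theta U+G(U,a),\qquad U(\theta,0)=H(a(\theta)).
\end{equation}
Here $A$ acts only on the components $(p,u)$, and
\[
A=\frac1{a^2C^2-1}\begin{pmatrix}aC^2&C^2\\1&aC^2\end{pmatrix},\qquad
G=\Bigl(\frac{-Q}{a^2C^2-1},\ \frac{-aQ}{a^2C^2-1},\ -\frac{h_z\cdot r}T,\ r\Bigr)
\]
with $Q=C^2(h_{pz}-h_{ps}h_z/T)\cdot r$.

For each $\mu$ we are given a steady detonation with slowness $a_0=a_0(\mu)>0$. A bar denotes evaluation along its profile. The following assumptions describe this wave.

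\medskip
{\bf(S1)} For $a$ near $a_0$ the states $H(a)$ form a smooth family of Lax shocks, and $p_H'+Cu_H'\neq0$ at $a=a_0$.

\medskip
{\bf(S2)} The solution of $\bar U'=G(\bar U,a_0)$, $\bar U(0)=H(a_0)$ converges to a state $\bar U_\infty$ with $r=0$. The convergence has the rate $e^{-\beta_0x}$, $\beta_0>0$, also for the derivatives in $x$ and $\mu$. The flow is subsonic: $a_0\bar C>1$ on $[0,\infty]$.

\medskip
We normalize $s$ so that $h_z=0$ at $\bar U_\infty$. This is automatic for the thermodynamic entropy at chemical equilibrium, and it can always be achieved by adding to $s$ a linear function of $z$.

\medskip
{\bf(S3)} At $\bar U_\infty$ the eigenvalues of $\Lambda:=-r_z$ have positive real parts, and
\begin{equation}\label{cdef}
c(\nu):=C^{-2}-h_{pz}\cdot(\nu+\Lambda)^{-1}r_p=C^{-2}+\sum_j\frac{\gamma_j}{\nu+\delta_j}
\end{equation}
with a finite nonempty sum and $\gamma_j,\delta_j>0$. Moreover, $c(0)<a_0^2$.

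\medskip
Assumption (S1) is the usual one-dimensional stability condition for the shock, and it holds for polytropic gases. The inequality $c(0)<a_0^2$ says that the wave is overdriven with respect to the equilibrium sound speed. The form \eqref{cdef} expresses reversibility. Indeed, suppose that near equilibrium $r=-Oh_z$ with a symmetric positive definite Onsager matrix $O$, that $h_{zz}$ is positive definite, and that $h_{pz}\ne0$. Then $c(\nu)=C^{-2}+h_{pz}\cdot(\nu O^{-1}+h_{zz})^{-1}h_{pz}$, and simultaneous diagonalization gives \eqref{cdef}.

A perturbation $e^{\la y}(V_\la(x),1)$ of $(U,a)$ solves the linearized problem if
\begin{equation}\label{evp}
V_\la'=(\la\bar A+\bar G_U)V_\la+\bar G_a,\qquad V_\la(0)=H'(a_0).
\end{equation}
For $\Re\la\ge0$, the limit at $x=\infty$ of the coefficient matrix has an eigenvalue $\nu(\la)$ belonging to the sound wave which travels towards the shock. Let $\ell(\la)$ be the left eigenvector given in \eqref{ell} below. The \emph{stability function} is
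\begin{equation}\label{Ddef}
D(\la,\mu):=\lim_{x\to\infty}e^{-\nu(\la)x}\ell(\la)V_\la(x).
\end{equation}
It vanishes if no sound arrives from the far field. Thus $D$ is a version of Erpenbeck's function \cite{Er}, with the translational zero removed, and the temporal growth rate of the mode is $\la/a_0$. The classical conditions for Hopf bifurcation are as follows.

\medskip
{\bf(A1)} $D(\cdot,\mu_0)$ has a simple zero $i\ka_0$ with $\ka_0>0$.

{\bf(A2)} $D(ik\ka_0,\mu_0)\neq0$ for $k=2,3,\dots$.

{\bf(A3)} The zero $\la(\mu)$ with $\la(\mu_0)=i\ka_0$ satisfies $\Re\la'(\mu_0)\ne0$.

\medskip
Let $Z(p,s)$ be a smooth function which coincides with the equilibrium composition near $\bar U_\infty$, so that $r(p,s,Z(p,s))=0$ there. The limits $p_\infty,u_\infty$ of pressure and velocity are unknown constants, and we set
\begin{equation}\label{Ydef}
Y:=\bigl(p-p_\infty,\ u-u_\infty,\ s,\ z-Z(p_\infty,s)\bigr).
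\end{equation}

\begin{defn}
The \emph{deviation} of a solution from the steady wave with the same $\mu$ is $w=(W,\alpha,\rho)$, where $W=Y-\bar Y$, $\alpha=a-a_0$ and $\rho=(p_\infty-\bar p_\infty,u_\infty-\bar u_\infty)$. For $\beta>0$ and $m\ge1$, the space $\WW^m$ consists of the triples for which the following derivatives are continuous and the norm is finite:
\[
\|w\|_m=\sum_{j\le m}\sup\Bigl(|\pa_\theta^jW_s|+e^{\beta x}|\pa_\theta^j(W_p,W_u,W_z)|\Bigr)+\sum_{j<m}\sup e^{\beta x}|\pa_x\pa_\theta^jW|+\|\alpha\|_{C^m}+|\rho|.
\]
\end{defn}

Subscripts on $W$, $V$ and $Y$ denote components. Note that $W_s$ is not required to decay. We always prescribe the mean speed, i.e., $\alpha$ has mean value zero.

\begin{thm}\label{thm:hopf}
Assume {\rm(S1)--(S3)} and {\rm(A1)--(A3)}. Let $m\ge2$, and let $\beta>0$ be sufficiently small. Then there are $\eps_0>0$ and a $C^m$-map $(\hat w,\hat\ka,\hat\mu):(-\eps_0,\eps_0)\to\WW^m\times\R^2$ with the following properties.

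(i) {\rm Existence:} For $\eps\ne0$, $\hat w(\eps)$ is the deviation of a non-steady $C^m$-solution of \eqref{problem} with $\ka=\hat\ka(\eps)$ and $\mu=\hat\mu(\eps)$. Through \eqref{ansatz} it defines a solution of \eqref{znd} for all $(t,y)\in\R^2$, whose only discontinuity is a Lax shock.

(ii) {\rm Asymptotic expansion:} We have $\hat\ka=\ka_0+O(\eps^2)$, $\hat\mu=\mu_0+O(\eps^2)$ and, uniformly in $\theta$ and $x$,
\[
a=a_0+\eps\cos\theta+O(\eps^2),\qquad U=\bar U+\eps\Re\bigl(e^{i\theta}V_{i\ka_0}(x)\bigr)+O(\eps^2).
\]

(iii) {\rm Local uniqueness:} Every non-steady solution for which $\|w\|_2+|\ka-\ka_0|+|\mu-\mu_0|$ is sufficiently small belongs to this family, up to a shift in $\theta$.

(iv) {\rm Far field:} As $x\to\infty$, $U$ converges at the rate $e^{-\beta x}$ to an equilibrium pattern of the form $(p_\infty,u_\infty,s_\infty(\theta),Z(p_\infty,s_\infty(\theta)))$.
\end{thm}

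For existence alone, none of the genericity in (A1)--(A3) is needed. By the \emph{index} of an isolated zero of $(\ka,\mu)\mapsto D(i\ka,\mu)\in\C$ we mean its Brouwer index. Up to sign, this is the net number of zeros of $D(\cdot,\mu)$ which cross the imaginary axis there.

\begin{thm}\label{thm:deg}
Assume {\rm(S1)--(S3)}. Let $(\ka_*,\mu_0)$, $\ka_*>0$, be an isolated zero of $(\ka,\mu)\mapsto D(i\ka,\mu)$ with nonzero index. Suppose that all zeros of the form $(k\ka_*,\mu_0)$, $k=2,3,\dots$, are isolated as well. Then there is an integer $k\ge1$ with the following property. For every $m\ge2$ and every small $\beta>0$ there is a sequence of non-steady solutions of \eqref{problem} with $\|w_n\|_m\to0$ and $(\ka_n,\mu_n)\to(k\ka_*,\mu_0)$.
\end{thm}

If $D$ is analytic in $\mu$, this covers every loss of stability at a nonzero frequency; see Remark \ref{rem:analytic}.

Our last result has no spectral assumption. It concerns a smooth version of the two-step model (cf.\ \cite{ShS}), in which a thermally neutral induction stage precedes the heat release. Take a gas with a rate $r_0$ and a steady wave satisfying (S1)--(S3), and let $T_N$ be its temperature just behind the shock. Add a variable $\vartheta$, which does not enter $h$ and vanishes ahead of the shock, and set
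\begin{equation}\label{two}
\pa_t\vartheta=(1-\vartheta)\exp\Bigl(E\chi_1(\vartheta)\Bigl(\frac1{T_N}-\frac1T\Bigr)\Bigr),\qquad \pa_tz=\chi_2(\vartheta)\,r_0(p,s,z).
\end{equation}
The smooth functions $\chi_j\ge0$ satisfy $\chi_1(0)>0$, $\chi_1=0$ for $\vartheta\ge1/3$, $\chi_2=0$ for $\vartheta\le1/2$, and $\chi_2=1$ near $\vartheta=1$. The parameter is the activation energy $\mu=E$.

\begin{thm}\label{thm:two}
Suppose that $\bar p_\infty<\bar p(0)$, that $\frac{d}{da}T(H(a))\neq0$ at $a_0$, and that $\pa_s[v(p,s,Z(p,s))]\ge0$ at $\bar U_\infty$. Then there is a sequence $E_n\to\infty$ such that, at each $E_n$, galloping detonations of the model \eqref{two} bifurcate from the steady wave in the sense of Theorem \ref{thm:deg}.
\end{thm}

Section \ref{sec:ex} verifies these assumptions for a polytropic gas with one reversible reaction. The reverse reaction may be arbitrarily weak.

\begin{rem}\label{rem:limits}
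The idealized irreversible one-step model is not covered. For it the function $c$ is constant, so sound is not damped in the burnt gas. One expects the emitted sound wave to break at distances of order $1/\eps$, and hence no solution with a single shock. We do not prove this. We also make no claim about Chapman--Jouguet waves or about the stability of the galloping solutions.
\end{rem}

The paper is arranged as follows. Section \ref{sec:trans} derives \eqref{problem} and constructs $D$. In Section \ref{sec:LS} we split the problem into an external equation and a finite-dimensional one, and we invert the linearization of the former. This is the main step. The external equation is solved in Section \ref{sec:ext}. Theorems \ref{thm:hopf} and \ref{thm:deg} are proved in Section \ref{sec:bif}, and Theorem \ref{thm:two} in Section \ref{sec:two}.

\subsection{Remarks on related work}

The linear stability theory for \eqref{znd} goes back to Erpenbeck \cite{Er}. Unstable zeros were computed in \cite{LS} for the one-step model and in \cite{Kao} for reversible kinetics. Zumbrun \cite{Z2} proved one-dimensional high-frequency stability for the one-step model. Claim \ref{cl:high} below is an estimate of the same kind.

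The closest nonlinear result is \cite{TZ}. It proves Hopf bifurcation for the reactive Navier--Stokes equations with a one-step reaction, assuming a simple transversal crossing; see also \cite{SS} for viscous shocks. The inviscid and the viscous spectra are related in \cite{Z1}. In those works diffusion damps all emitted waves, and the solutions are spatially localized. Theorem \ref{thm:hopf} is an inviscid counterpart of the theorem in \cite{TZ}. Theorems \ref{thm:deg} and \ref{thm:two} remove the genericity and, for \eqref{two}, the spectral hypothesis. We know of no earlier existence proof for galloping solutions of \eqref{znd} on the line. Recent work on piecewise smooth inviscid flows treats the piston problem at small heat release \cite{ZY} and time-periodic transonic shocks in a bounded interval \cite{QW}.

Hopf bifurcation for semilinear hyperbolic problems on an interval is treated in \cite{KR1,KR2}, and a centre manifold theorem for quasilinear hyperbolic equations is given in \cite{Re}. The smoothing mechanism of Claim \ref{cl:smooth} is taken from \cite{KR2}. The perturbation formula in Claim \ref{cl:Tb} is modelled on collectively compact operator theory \cite{An}, and the iteration in Section \ref{sec:ext} is Kato's \cite{Ka}. The topological argument for Theorem \ref{thm:deg} is due in substance to Chow, Mallet-Paret and Yorke \cite{CMY} and to Ize \cite{Ize}.

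\section{Transformation of the free boundary problem}\label{sec:trans}

\subsection{The equations behind the shock}

For classical solutions, \eqref{znd} is equivalent to
\[
\pa_tp+C^2\pa_yu=Q,\qquad \pa_tu+\pa_yp=0,\qquad T\pa_ts=-h_z\cdot r,\qquad \pa_tz=r.
\]
Under \eqref{ansatz} we have $\pa_t=\pa_x$ and $\pa_y=\ka\pa_\theta-a\pa_x$. Solving for the $x$-derivatives gives \eqref{problem}. The acoustic block of $A$ has the left eigenvectors $(1,\pm C)$ and the eigenvalues
\begin{equation}\label{speeds}
\om_\pm=\frac C{aC\mp1},\qquad \om_+>\frac1a>\om_->\om_0:=0.
\end{equation}

In the variables \eqref{Ydef} the problem keeps its form:
\begin{equation}\label{Yeq}
\pa_xY=\ka A\,\pa_\theta Y+\tilde G(Y,a,\rho),\qquad Y(\theta,0)=\tilde H(a(\theta),\rho).
\end{equation}
The last component of $\tilde G$ is $r+Z_s\,h_z\cdot r/T$, and the others are those of $G$. Near the end state,
\begin{equation}\label{vanish}
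\tilde G=0\quad\text{whenever }Y_p=0\text{ and }Y_z=0,\text{ for all values of }Y_s,\ a,\ \rho,\ \mu.
\end{equation}
Let $M,f,g$ be the derivatives of $\tilde G$ with respect to $Y,a,\rho$ along the profile. Let $f^0,g^0$ be the derivatives of $\tilde H$ with respect to $a,\rho$. By (S2) and \eqref{vanish}, the functions $M-M(\infty)$, $f$, $g$ and their derivatives are $O(e^{-\beta_0x})$, and the $s$-column of $M(\infty)$ vanishes. Its $s$-row vanishes too, because $h_z=r=0$ at $\bar U_\infty$.

In these variables \eqref{evp} is the case $\alpha=1$, $V(0)=f^0$ of
\begin{equation}\label{mode}
V'=(\la\bar A+M)V+f\alpha.
\end{equation}
The limit system at $x=\infty$ is
\begin{equation}\label{limit}
(\hat v+a_0V_u)'=\la V_u,\qquad (V_u-a_0V_p)'=-\la V_p,\qquad V_z'=r_pV_p-\Lambda V_z,\qquad V_s'=0,
\end{equation}
where $\hat v:=-C^{-2}V_p+h_{pz}\cdot V_z$ and all coefficients are taken at $\bar U_\infty$.

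In the variables $V_p\pm CV_u$, $V_s$, $V_z$, the matrix of \eqref{limit} is $\la\operatorname{diag}(\om_+,\om_-,0)$ plus a constant matrix. With $\gamma:=\sum\gamma_j=-h_{pz}\cdot r_p>0$, the diagonal blocks of this constant matrix are
\begin{equation}\label{blocks}
\frac{\gamma C^2}{2(a_0C-1)}>0,\qquad -\frac{\gamma C^2}{2(a_0C+1)}<0,\qquad \operatorname{diag}(0,-\Lambda).
\end{equation}

\subsection{The stability function}

\begin{lemma}\label{lem:far}
Consider the $(p,u,z)$-block of the matrix of \eqref{limit}.

(i) For $\Re\la\ge0$, $\la\neq0$, it has a simple eigenvalue $\nu(\la)$ with $\Re\nu>\Re\la/a_0$. All its other eigenvalues have real part less than $\Re\la/a_0$. The function $\nu$ extends holomorphically to a neighborhood of the closed half-plane, with $\nu(0)=0$.

(ii) For $\la=0$ it has the double eigenvalue $0$ and $N$ eigenvalues with negative real parts.

(iii) For each $\ka_0>0$ there is $\beta_1>0$ such that, for all $\la\in i\ka_0\Z$, the eigenvalues with negative real part have real part less than $-\beta_1$.
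\end{lemma}

\begin{proof}
The characteristic polynomial is a nonzero multiple of
\[
\det(\nu+\Lambda)\bigl((a_0\nu-\la)^2-\nu^2c(\nu)\bigr).
\]
For $\Re\nu\ge0$ the first factor does not vanish, and $|c(\nu)|\le c(0)<a_0^2$. This proves (ii).

If $\Re\nu\ge0$ and $\Im\nu>0$, then by \eqref{cdef} the argument of $c(\nu)$ lies in $(-\arg\nu,0)$. Together with complex conjugation this gives
\[
\Re\bigl(\nu\sqrt{c(\nu)}\bigr)>0\quad\text{for }\Re\nu\ge0,\ \nu\ne0.
\]
Hence, for $\la$ as in (i), the roots with $\Re\nu\ge\Re\la/a_0$ are exactly the solutions in $\Re\nu\ge0$ of
\[
\Psi(\nu):=a_0\nu-\nu\sqrt{c(\nu)}=\la,
\]
and they satisfy the strict inequality. The function $\Psi$ maps $i\R\setminus\{0\}$ into the open left half-plane, and $\Psi(\nu)=(a_0-1/C)\nu+O(1)$. So the number of solutions, counted with multiplicity, is constant on the connected set $\{\Re\la\ge0\}\setminus\{0\}$. For large real $\la$ it equals one, by Rouch\'e's theorem. The inverse function theorem gives the holomorphic extension. It applies also at $\la=0$, because $\Psi'(0)>0$.

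As $|\la|\to\infty$ on the imaginary axis, the real parts of the eigenvalues converge to those of the eigenvalues of the blocks \eqref{blocks}. With (i) and (ii) this yields (iii).
\end{proof}

With $\nu=\nu(\la)$ we define
\begin{equation}\label{ell}
\ell(\la)V:=\hat v+a_0V_u-\sqrt{c(\nu)}\,(V_u-a_0V_p)-\nu\,h_{pz}\cdot(\nu+\Lambda)^{-1}V_z.
\end{equation}
Differentiating and using $\Psi(\nu)=\la$, one finds $(\ell V)'=\nu\,\ell V$ for every solution of \eqref{limit}. The coefficient of $V_u$ is nonzero, so $\ell$ is a left eigenvector. It does not involve $V_s$. In \eqref{Ddef} it is understood in the original variables.

\begin{lemma}\label{lem:E}
Let $\Re\la\ge0$ and $V'=(\la\bar A+M)V+O(e^{-\beta_0x})$. Then the limit
\[
\EE_\la V:=\lim_{x\to\infty}e^{-\nu x}\ell V(x)
\]
exists, locally uniformly with respect to $\la$ and the data. In particular, $D$ is holomorphic in $\la$ near the closed right half-plane and smooth in $\mu$. For $\la\neq0$, $\EE_\la$ does not vanish on all solutions of the homogeneous equation.
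\end{lemma}

\begin{proof}
No eigenvalue of the limit matrix has real part greater than $\Re\nu\ge0$. By Gronwall's inequality, $V=O(e^{(\Re\nu+\epsilon)x})$ for any $\epsilon>0$. This bound holds uniformly in a complex neighborhood of $\la$, and also for derivatives with respect to $\mu$. Therefore $(e^{-\nu x}\ell V)'=O(e^{(\epsilon-\beta_0)x})$, which proves the first assertions.

Now let $\la\ne0$, and let $V$ be the homogeneous solution which equals a fixed right eigenvector $V_*$ for $\nu$ at a large point $x_0$. The same estimate gives $e^{\nu x_0}\EE_\la V=\ell V_*+O(e^{-\beta_0x_0})$. Since $\nu$ is simple, $\ell V_*\ne0$.
\end{proof}

\section{Lyapunov--Schmidt procedure}\label{sec:LS}

In Sections \ref{sec:LS} and \ref{sec:ext} we assume only (S1)--(S3). We fix $\mu_0$ and $\ka_0>0$, and we take $\bar A,M,f,g,f^0,g^0$ at $\mu_0$. The weight $\beta>0$ is smaller than $\beta_0/2$, than $\beta_1$, and than the moduli of the real parts of the nonzero eigenvalues in \eqref{blocks}.

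\subsection{Splitting of the problem}

Write $\alpha=\alpha_0+\sum_{k\ge1}\Re(\alpha_ke^{ik\theta})$, and let
\[
\KK:=\{k\ge1:\ D(ik\ka_0,\mu_0)=0\}.
\]
This set is finite. We show this at the start of the proof of Claim \ref{cl:T0}, by an argument which does not involve $\KK$. For $k\in\KK$ we choose a vector $e_k$ such that $\EE_{ik\ka_0}$ does not vanish on the homogeneous solution of \eqref{mode} with initial value $e_k$.

We introduce new unknowns $\eta\in\C^\KK$ and parameters $\zeta\in\C^\KK$. The \emph{external equation} consists of the differential equation in \eqref{Yeq} together with
\begin{equation}\label{relaxed}
Y(\theta,0)=\tilde H(a(\theta),\rho)+\sum_{k\in\KK}\Re(\eta_ke_ke^{ik\theta}),\qquad \alpha_0=0,\qquad \alpha_k=\zeta_k\ \ (k\in\KK).
\end{equation}
The solutions of \eqref{problem} are its solutions with $\eta=0$. From now on $w=(W,\alpha,\rho,\eta)\in\XX^l:=\WW^l\times\C^\KK$.

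For a $2\times2$ matrix function $B(\theta,x)$, acting on the components $(p,u)$, we put
\[
\LL_Bw:=\begin{pmatrix}
\pa_xW-(\ka_0\bar A+B)\pa_\theta W-MW-f\alpha-g\rho\\[1mm]
W(\cdot,0)-f^0\alpha-g^0\rho-\sum_{k\in\KK}\Re(\eta_ke_ke^{ik\theta})\\[1mm]
\Pi\alpha:=(\alpha_k)_{k\in\KK\cup\{0\}}
\end{pmatrix}.
\]
Let $\YY^l$ be the space of right-hand sides $(F,F^0,\zeta')$ for which $e^{\beta x}F$ and $F^0$ have bounded continuous $\theta$-derivatives up to order $l$. We measure $B$ by
\[
\|B\|_l:=\sum_{j\le l}\sup|\pa^j_\theta B|+\sum_{j<l}\sup|\pa_x\pa_\theta^jB|.
\]

\begin{lemma}\label{lem:lin}
Let $m\ge2$, let $\|B\|_m$ be sufficiently small, and let $1\le l\le m$. For each $F_*\in\YY^l$ the equation $\LL_Bw=F_*$ has exactly one solution in $\XX^1$. It belongs to $\XX^l$, and $\|w\|_l\le\const\|F_*\|_l$ with a constant independent of $B$.
\end{lemma}

The rest of this section is devoted to the proof.

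\subsection{Transformation into partial integral equations}

The acoustic block of $\ka_0\bar A+B$ has distinct real eigenvalues $\om^b_\pm=\ka_0\bar\om_\pm+b_\pm$, where $\|b\|:=\|b\|_1\le\const\|B\|_1$. Put $\om_0^b=0$. Let $R$ be the matrix of left eigenvectors, which depends smoothly on $B$ and has the rows $(1,\pm\bar C)$ for $B=0$. Set
\[
(\vp_+,\vp_-):=e^{\beta x}R\,(W_p,W_u),\qquad \vp_0:=(e^{-\beta x}W_s,\ e^{\beta x}W_z).
\]
For the moment we thus allow $W_s$ to grow. This is harmless, since the $s$-column of $M$ is $O(e^{-\beta_0x})$ and $2\beta<\beta_0$.

Let $\CC^l$, $l=0,1$, denote functions with bounded continuous $\theta$-derivatives up to order $l$, with the norm $|\cdot|_l$. We use the same symbol for tuples, which may have finite-dimensional components. With $X_j:=\pa_x-\om^b_j\pa_\theta$, the first two rows of $\LL_Bw=F_*$ become
\begin{equation}\label{diag}
\begin{aligned}
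X_j\vp_j-m_j\vp_j&=S_j:=\sum_{i\ne j}n_{ji}\vp_i+f_j\alpha+g_j\rho+F_j,\\
\vp_j(\theta,0)&=S_j^0:=f_j^0\alpha+g_j^0\rho+\sum_{k\in\KK}\Re(\eta_ke_{kj}e^{ik\theta})+F_j^0
\end{aligned}
\end{equation}
for $j\in\{+,-,0\}$, up to additional terms without derivatives. The coefficients of these additional terms have $\CC^1$-norm $O(\|B\|_2)$. We omit them until the end of the proof.

The coefficients $m_j,n_{ji},f_j,g_j$ are those for $B=0$. They depend only on $x$, are bounded together with their derivatives, and converge as $x\to\infty$. By (S1), $f_+^0\neq0$. By \eqref{blocks} and the choice of $\beta$, we have $m_+(\infty)>0$ and $m_-(\infty)<0$, and $m_0(\infty)=\operatorname{diag}(-\beta,\beta-\Lambda)$ is a stable matrix. So the evolution operators $\Phi_j$ of $\vp'=m_j\vp$ satisfy, for some $d>0$,
\begin{equation}\label{kernel}
|\Phi_j(x,\xi)|+|\pa_\xi\Phi_j(x,\xi)|\le\const e^{-2d|x-\xi|}
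\end{equation}
for $\xi\ge x$ if $j=+$, and for $\xi\le x$ otherwise.

Let $\theta_j(\xi)=\theta_j^b(\xi;\theta,x)$ be the characteristic of $X_j$ through $(\theta,x)$. For $\|b\|\le d$,
\begin{equation}\label{char}
|\pa_\theta\theta_j|+|\pa_\xi\pa_\theta\theta_j|\le\const e^{d|x-\xi|},\qquad |\theta_j^b-\theta_j^0|\le\|b\|\,|x-\xi|.
\end{equation}
Bounded continuous functions solve \eqref{diag} in the sense of distributions if and only if
\begin{equation}\label{IE}
\begin{aligned}
\vp_+(\theta,x)&=-\int_x^\infty\Phi_+(x,\xi)S_+(\theta_+(\xi),\xi)\,d\xi,\\
\vp_j(\theta,x)&=\Phi_j(x,0)S_j^0(\theta_j(0))+\int_0^x\Phi_j(x,\xi)S_j(\theta_j(\xi),\xi)\,d\xi,\qquad j\in\{-,0\},\\
\alpha(\theta)&=\frac1{f_+^0}\Bigl(\vp_+(\theta,0)-g_+^0\rho-\sum_{k\in\KK}\Re(\eta_ke_{k+}e^{ik\theta})-F_+^0(\theta)\Bigr).
\end{aligned}
\end{equation}
Put $\psi=(\vp,\alpha)$. The right-hand side of \eqref{IE} has the form $K_b\psi+J_b(\rho,\eta)$ plus terms containing the data. We have to invert
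\[
\TT_b(\psi,\rho,\eta):=\bigl((I-K_b)\psi-J_b(\rho,\eta),\ \Pi\alpha\bigr).
\]

\subsection{Invertibility of the linearization}

All constants in the following claims are independent of $b$, for small $\|b\|$.

\begin{claim}\label{cl:bound}
The operators $K_b$, $J_b$ and those acting on the data in \eqref{IE} are bounded in $\CC^0$ and in $\CC^1$. Moreover, $|(\TT_b-\TT_0)w|_0\le\const\|b\|\,|w|_1$.
\end{claim}

\begin{subproof}
Differentiate \eqref{IE} with respect to $\theta$, and use \eqref{kernel} and the first estimate in \eqref{char}. The last assertion follows from the mean value theorem and the second estimate in \eqref{char}.
\end{subproof}

\begin{claim}\label{cl:smooth}
The operator $K_b^4$ is bounded from $\CC^0$ into $\CC^1$.
\end{claim}

\begin{subproof}
Let $i\ne j$. Let $\phi$ be a $C^1$-function such that $\phi$, $\pa_\theta\phi$ and $X_j\phi$ are bounded, and let $n$ be one of the coefficients in \eqref{diag}. Since $(\om_i^b-\om_j^b)\pa_\theta=X_j-X_i$,
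\[
\pa_\theta\int\Phi_i\,n\,\phi(\theta_i(\xi),\xi)\,d\xi
=\int\frac{\Phi_i\,n\,\pa_\theta\theta_i}{\om_i^b-\om_j^b}\Bigl((X_j\phi)(\theta_i(\xi),\xi)-\frac d{d\xi}\phi(\theta_i(\xi),\xi)\Bigr)d\xi.
\]
By \eqref{speeds} the denominator is bounded away from zero, and its derivative along the characteristic is bounded. Integrate the last term by parts. By \eqref{kernel} and \eqref{char}, the result is bounded by $\const(|\phi|_0+|X_j\phi|_0)$.

Now let $\psi\in\CC^1$ and $K_b^n\psi=(\vp^{(n)},\alpha^{(n)})$. For $n\ge1$ we have $|X_j\vp_j^{(n)}|_0\le\const|\psi|_0$, by the differential form of \eqref{IE}. Also $X_0\alpha^{(n)}=0$. The estimate above then bounds the following quantities, one after another, by $\const|\psi|_0$:
\begin{itemize}
\item $|\vp_+^{(n)}|_1$ for $n=2,3,4$, because $S_+$ contains only functions of the other two families;
\item $|\alpha^{(n)}|_1$ for $n=3,4$, because $\alpha^{(n)}$ is a multiple of $\vp_+^{(n-1)}(\cdot,0)$;
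\item $|\vp_-^{(4)}|_1$ and $|\vp_0^{(4)}|_1$, because each of their terms either contains $\alpha^{(3)}$ or is an integral of a function of another family.
\end{itemize}
For $\psi\in\CC^0$, mollify in $\theta$. After the integrations by parts, the formula for $\pa_\theta K_b^4\psi$ contains no derivative of $\psi$. So it converges locally uniformly, and the estimate passes to the limit.
\end{subproof}

\begin{claim}\label{cl:T0}
The operator $\TT_0$ is an isomorphism between the spaces $\CC^0$.
\end{claim}

\begin{subproof}
The operator $K_0$ commutes with shifts in $\theta$, hence with the Fourier projections. If the Fourier coefficients of $\phi$ of order $|k|\le n$ vanish, then $|\phi|_0\le\const n^{-1/2}|\pa_\theta\phi|_0$ by the Cauchy--Schwarz inequality. By Claim \ref{cl:smooth}, for large $n$ the norm of $K_0^4$ on the space of such functions is at most $1/2$. So $I-K_0$ is invertible there.

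In the mode $k$, \eqref{diag} is a system of ordinary differential equations whose matrix converges as $x\to\infty$. The eigenvalues of the limit are $-\beta$ and those of Lemma \ref{lem:far} for $\la=ik\ka_0$, shifted by $\beta$. None of them is imaginary. One has positive real part if $k\ne0$, and two if $k=0$. So the system has an exponential dichotomy on $[0,\infty)$ \cite{Co}. This means that every bounded forcing admits a bounded solution, and that the bounded homogeneous solutions have codimension one for $k\neq0$ and two for $k=0$.

For $k\ne0$ we have $\Re\nu>0$, so $\EE_{ik\ka_0}$ vanishes on solutions with bounded $\vp$. By Lemma \ref{lem:E} and the codimension count, it vanishes on no other solution of \eqref{mode}. Hence $D(ik\ka_0,\mu_0)=0$ if and only if $I-K_0$ has a kernel in the mode $k$. In particular, $\KK$ is finite, and we may take $n\ge\max\KK$.

It remains to treat each of the modes $0\le k\le n$. The free constants are $\alpha_k$ if $k\notin\KK\cup\{0\}$, $\eta_k$ if $k\in\KK$, and $\rho\in\R^2$ if $k=0$. Their number equals the codimension above, so it suffices to prove uniqueness for zero data.

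For $k\notin\KK\cup\{0\}$, applying $\EE_{ik\ka_0}$ gives $D(ik\ka_0,\mu_0)\alpha_k=0$, so $\alpha_k=0$. For $k\in\KK$ we have $\alpha_k=0$, and $\eta_k=0$ follows from the choice of $e_k$. In both cases the initial value vanishes, and hence the solution vanishes. For $k=0$ we have $\alpha_0=0$. The corresponding variation of $U$ solves a homogeneous linear system with zero initial value, so it vanishes. By \eqref{Ydef} this gives $(W_p,W_u)=-\rho$. Since these components decay, $\rho=0$ and $W=0$.
\end{subproof}

\begin{claim}\label{cl:Tb}
For small $\|b\|$ the operator $\TT_b$ is invertible in $\CC^0$ and in $\CC^1$, with uniformly bounded inverse.
\end{claim}

\begin{subproof}
Define $\PP_b(\psi,\zeta'):=\bigl((I+K_b+K_b^2+K_b^3)\psi,0,0\bigr)$. By Claims \ref{cl:bound} and \ref{cl:smooth}, the remainders
\[
\SSS_b:=I-\TT_b\PP_b,\qquad \SSS_b':=I-\PP_b\TT_b
\]
are bounded from $\CC^0$ into $\CC^1$. Hence $w\in\CC^0$ and $\TT_bw\in\CC^1$ imply $w\in\CC^1$ and
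\begin{equation}\label{reg}
|w|_1\le\const(|\TT_bw|_1+|w|_0).
\end{equation}
In particular, $\TT_0^{-1}$ is bounded in $\CC^1$. In the identity
\[
\TT_b\bigl(\PP_b+\TT_0^{-1}\SSS_b\bigr)=I+(\TT_b-\TT_0)\TT_0^{-1}\SSS_b,
\]
the last term therefore has norm $O(\|b\|)$ in $\CC^0$, by Claim \ref{cl:bound}. So $\TT_b$ has a uniformly bounded right inverse. If $\TT_bw=0$, then by \eqref{reg}
\[
|w|_0\le\const|(\TT_0-\TT_b)w|_0\le\const\|b\|\,|w|_1\le\const\|b\|\,|w|_0,
\]
so $w=0$. The assertion in $\CC^1$ now follows from \eqref{reg}.
\end{subproof}

\begin{proof}[End of the proof of Lemma \ref{lem:lin}]
By a Neumann series, unique solvability in $\CC^0$ and in $\CC^1$ persists if terms without derivatives and with coefficients small in $\CC^1$ are added to \eqref{diag}. This restores the terms omitted there.

For data in $\YY^1$, the $s$-row of the equation gives $\pa_xW_s=O(e^{-\beta x})$. Here we use $W_s=O(e^{\beta x})$ and the fact that this row of $M$ is $O(e^{-\beta_0x})$. The same holds for $\pa_x\pa_\theta W_s$. So $W_s$ and $\pa_\theta W_s$ are bounded, and the other rows bound the remaining components of $\pa_xW$. This proves the case $l=1$.

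Suppose the assertion holds for some $l<m$, and let $F_*\in\YY^{l+1}$. Differentiate the equation $l$ times with respect to $\theta$; this removes $\rho$ and multiplies $\eta_k$ and $\zeta'_k$ by $(ik)^l$. Then $\pa_\theta^lw$ is a $\CC^0$-solution of the same problem with the additional small term $l(\pa_\theta B)\pa_\theta^lW$. Its data are $\pa_\theta^lF_*$ plus multiples of
\[
(\pa_\theta^jB)\,\pa_\theta^{l-j+1}W,\qquad 2\le j\le l,
\]
and these belong to $\YY^1$. Existence in $\CC^1$ and uniqueness in $\CC^0$ give $\pa^l_\theta w\in\XX^1$, together with the estimate.
\end{proof}

\section{The external Lyapunov--Schmidt equation}\label{sec:ext}

Put $\varpi=(\zeta,\ka,\mu)$ and $\varpi_0=(0,\ka_0,\mu_0)$. After subtracting the equations of the steady wave, the external equation reads
\begin{equation}\label{ext}
\FF(w,\varpi):=\LL_{B(w,\varpi)}w-\NN(w,\varpi)=0,
\end{equation}
where $B(w,\varpi)=\ka A(U,a)-\ka_0\bar A$ and
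\[
\NN(w,\varpi)=\begin{pmatrix}
\tilde G(\bar Y+W,a_0+\alpha,\rho)-\tilde G(\bar Y,a_0,0)-MW-f\alpha-g\rho\\
\tilde H(a_0+\alpha,\rho)-\tilde H(a_0,0)-f^0\alpha-g^0\rho\\
(0,\zeta)
\end{pmatrix}.
\]
Here $A$, $\tilde G$, $\tilde H$, $\bar Y$ and $a_0$ are taken at $\mu$.

By \eqref{vanish}, for large $x$ the function $\tilde G$ is a smooth matrix times $(Y_p,Y_z)$. So the non-decaying quantities $W_s$, $\alpha$ and $\rho$ occur only in coefficients of decaying ones. Consequently, for every $l\ge1$, the maps $B$ and $\NN$ are $C^\infty$-smooth near $(0,\varpi_0)$ from $\XX^l\times\C^\KK\times\R^2$ into the space with norm $\|B\|_l$ and into $\YY^l$, respectively. Moreover,
\begin{equation}\label{small}
B(0,\varpi_0)=0,\qquad \NN(0,\varpi_0)=0,\qquad \pa_w\NN(0,\varpi_0)=0.
\end{equation}
The map $\FF$ itself is smooth only from $\XX^{l+1}\times\C^\KK\times\R^2$ into $\YY^l$.

\begin{lemma}\label{lem:ext}
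There is $\delta>0$ with the following property. For every $m\ge2$ and all $\varpi$ in a neighborhood of $\varpi_0$, equation \eqref{ext} has exactly one solution $w^*(\varpi)$ with $\|w\|_2\le\delta$. The map $w^*$ is $C^m$-smooth with values in $\XX^m$.
\end{lemma}

\begin{proof}
Fix a large integer $n$, and consider the map
\[
w\mapsto\tilde w:=\LL_{B(w,\varpi)}^{-1}\NN(w,\varpi).
\]
By Lemma \ref{lem:lin} and \eqref{small}, it sends a small ball $\|w\|_n\le\delta_n$ into itself if $\varpi$ is close to $\varpi_0$. For two arguments we have
\begin{equation}\label{diff}
\LL_{B(w_1)}(\tilde w_1-\tilde w_2)=\NN(w_1)-\NN(w_2)+\bigl((B(w_1)-B(w_2))\pa_\theta\tilde W_2,0,0\bigr).
\end{equation}
Hence
\[
\|\tilde w_1-\tilde w_2\|_{n-1}\le\const(\delta_n+|\varpi-\varpi_0|)\,\|w_1-w_2\|_{n-1}.
\]
So the iterates converge in $\XX^{n-1}$ to a solution $w^*$ with $\|w^*\|_{n-1}\le\delta_n$. Identity \eqref{diff}, estimated in $\XX^1$, gives uniqueness in a small ball of $\XX^2$. Used with two values of $\varpi$, it shows that $w^*$ is Lipschitz continuous into $\XX^{n-2}$.

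Let $L(\varpi):=\pa_w\FF(w^*(\varpi),\varpi)$. For $1\le l\le n-2$ this operator differs from $\LL_B$ by an operator of small norm from $\XX^l$ into $\YY^l$. So it has a uniformly bounded inverse $\RR(\varpi):\YY^l\to\XX^l$. Expanding $\FF(w^*(\varpi'),\varpi')=0$ by Taylor's formula in $\YY^{n-3}$, we see that $w^*$ is differentiable into $\XX^{n-3}$, with
\begin{equation}\label{der}
\pa_\varpi w^*=-\RR(\varpi)\,\pa_\varpi\FF(w^*,\varpi).
\end{equation}

Suppose that $w^*$ is $C^j$-smooth into $\XX^{n-d_j}$, where $d_j$ does not depend on $n$. Then $L$ is $C^j$-smooth with values in the operators from $\XX^{l+1}$ to $\YY^l$, for $l<n-d_j$. By the identity
\[
\RR(\varpi')-\RR(\varpi)=-\RR(\varpi')\bigl(L(\varpi')-L(\varpi)\bigr)\RR(\varpi),
\]
$\RR$ is then $C^j$-smooth with a loss of derivatives depending only on $j$. By \eqref{der}, $w^*$ is $C^{j+1}$-smooth into $\XX^{n-d_{j+1}}$ for some $d_{j+1}$ independent of $n$. It remains to choose $n\ge m+d_m$.
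\end{proof}

Let a shift by $\phi$ act on functions of $\theta$ by translation, and on $\zeta_k$ and $\eta_k$ by the factor $e^{ik\phi}$. Equation \eqref{ext} is equivariant, so by uniqueness $w^*$ is equivariant. Uniqueness also gives $w^*(0,\ka,\mu)=0$.

\section{The bifurcation equation}\label{sec:bif}

Let $\eta^*$ be the last component of $w^*$. The small solutions of \eqref{problem} correspond to the solutions of
\begin{equation}\label{bif}
\eta^*(\zeta,\ka,\mu)=0,
\end{equation}
and they are non-steady exactly if $\zeta\ne0$.

We compute the derivative of $\eta^*$ at $\zeta=0$. By equivariance, the derivative of $w^*$ in the direction of $\zeta_k$ contains only the Fourier mode $k$. Its $W$-part solves \eqref{mode} at the parameter $\mu$, with $\la=ik\ka$, $\alpha=\zeta_k$ and initial value $f^0\zeta_k+\eta_ke_k$. Its $(p,u,z)$-components decay. Applying $\EE_{ik\ka}$, we get
\[
D(ik\ka,\mu)\zeta_k+n_k(\ka,\mu)\eta_k=0.
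\]
Here $n_k$ is smooth, and it is nonzero near $(\ka_0,\mu_0)$ by the choice of $e_k$. Thus
\begin{equation}\label{dk}
\eta_k^*(\zeta,\ka,\mu)=d_k(\ka,\mu)\zeta_k+O(|\zeta|^2),\qquad d_k=-\frac{D(ik\ka,\mu)}{n_k(\ka,\mu)}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:hopf}}

By (A1) and (A2), $\KK=\{1\}$. After a shift in $\theta$ we may assume that $\zeta=\eps$ is real. Apply Lemma \ref{lem:ext} with $m+1$ in place of $m$. The function $\eta^*(\eps,\ka,\mu)/\eps$ is then $C^m$-smooth, and it equals $d_1$ at $\eps=0$. It is even in $\eps$, by equivariance under the shift by $\pi$.

At $(\ka_0,\mu_0)$ the derivatives of $d_1$ with respect to $\ka$ and $\mu$ are $i$ and $-\la'(\mu_0)$, both multiplied by $-\pa_\la D/n_1\neq0$. By (A3) they are linearly independent over $\R$. The implicit function theorem gives locally unique even $C^m$-functions $\hat\ka(\eps)$, $\hat\mu(\eps)$ which solve $\eta^*/\eps=0$. Let $\hat w(\eps)$ be the $\WW^m$-part of $w^*(\eps,\hat\ka(\eps),\hat\mu(\eps))$.

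The remaining derivatives of $U$ up to order $m$ are obtained from \eqref{problem}, which proves (i). Since $d_1(\ka_0,\mu_0)=0$, the derivative $\hat w'(0)$ is the mode \eqref{evp} with $\la=i\ka_0$. This gives (ii). Assertion (iii) follows from the uniqueness in Lemma \ref{lem:ext} and in the implicit function theorem. Assertion (iv) follows from the definition of $\WW^m$, because $\pa_xW_s=O(e^{-\beta x})$. \qed

\subsection{Proof of Theorem \ref{thm:deg}}

Only finitely many of the points $(k\ka_*,\mu_0)$ are zeros. Let $k$ be the largest integer for which the index is nonzero, and put $\ka_0=k\ka_*$. Write $\KK=\{k_1,\dots,k_n\}$ with $k_1=1$. Let $\Delta$ be a small closed disc around $(\ka_0,\mu_0)$ in which the functions $d_{k_j}$ vanish only at the centre. The winding number of $d_1$ along $\pa\Delta$ is nonzero, and those of the other $d_{k_j}$ are zero.

For $\xi$ in the unit sphere of $\C^n$ and small $\eps>0$, put
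\[
\Sigma_\eps(\xi,\ka,\mu):=\eps^{-1}\eta^*(\eps\xi_1^{k_1},\dots,\eps\xi_n^{k_n},\ka,\mu).
\]
Replacing $\xi$ by $e^{i\phi}\xi$ multiplies the $j$th component by $e^{ik_j\phi}$. So $\Sigma_\eps$ is a section of a complex vector bundle of rank $n$ over $\C P^{n-1}\times\Delta$, which is a compact oriented manifold of dimension $2n$ with boundary.

By \eqref{dk}, $\Sigma_\eps$ converges uniformly to $\Sigma_0=(d_{k_j}\xi_j^{k_j})_j$ as $\eps\to0$. The section $\Sigma_0$ has no zero on the boundary. The algebraic number of zeros of a section is invariant under homotopies without zeros on the boundary \cite[Chapter 5]{Hi}.

For $j\ge2$, replace $d_{k_j}$ by a continuous function without zeros on $\Delta$ and with the same boundary values. The resulting section has a single zero, at $\xi=(1,0,\dots,0)$ over the centre of $\Delta$. In the chart $\xi_1=1$ its index is $k_2\cdots k_n$ times the winding number of $d_1$, and this is nonzero.

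Hence $\Sigma_\eps$ has a zero for every small $\eps>0$. Such a zero gives a solution of \eqref{bif} with $0<|\zeta|\le\eps$ and $(\ka,\mu)\in\Delta$. Let $\Delta$ shrink and $\eps\to0$. \qed

\begin{rem}\label{rem:analytic}
Suppose that $D$ is analytic in $\mu$ and that, for $\mu<\mu_0$, it has no zeros $\la\ne0$ with $\Re\la\ge0$. Suppose also that, for $\mu>\mu_0$, it has a zero with positive real part which tends to $i\ka_*$, $\ka_*>0$, as $\mu\to\mu_0$. Then Theorem \ref{thm:deg} applies.

Indeed, the zeros near $ik\ka_*$ are given by power series in $\tau$, where $\tau^l=\mu-\mu_0$ for some integer $l$. If imaginary zeros accumulated as $\mu\downarrow\mu_0$, one of these series would have purely imaginary coefficients. Its values at $\tau$ and $\bar\tau$ would then have opposite real parts, which contradicts stability for $\mu<\mu_0$. So the zeros in question are isolated. The index at $(\ka_*,\mu_0)$ is nonzero, because the crossings there go in one direction only.
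\end{rem}

\section{Two-step kinetics}\label{sec:two}

\subsection{Proof of Theorem \ref{thm:two}}

The steady wave of \eqref{two} does not depend on $E$. We have $\bar\vartheta=1-e^{-x}$, and the other components are those of the given profile, evaluated at $\int_0^x\chi_2(\bar\vartheta)\,d\xi$. At the end state the equation for $\vartheta$ decouples, and $c$ is unchanged. So (S1)--(S3) hold.

Put $x_1=\log\frac32$ and $x_2=\log2$. On $[0,x_2]$ the functions $\bar p,\bar u,\bar s,\bar z$ are constant. There the solution of \eqref{evp} has constant components $V_s$ and $V_z$, and $V_p\pm CV_u$ are constant multiples of $e^{\la\om_\pm x}$. For $x_1\le x\le x_2$ the equation for $\vartheta$ gives $V_\vartheta=E\tau(\la)\bar\vartheta'$, where
\[
\tau(\la)=T_N^{-2}\int_0^{x_1}\chi_1(\bar\vartheta)(T_pV_p+T_sV_s)\,dx.
\]
By assumption $\tau(0)\ne0$. Moreover, $|\tau(\la)|\le\const e^{\om_+x_1\Re\la}$ for $\Re\la\ge0$, where $\om_+$ is taken just behind the shock.

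For $x\ge x_2$ the coefficients of \eqref{evp} do not depend on $E$. Hence $V_\la=V^0+E\tau V^1$ there, where $V^0$ is the solution for $E=0$ and $V^1$ is the homogeneous solution with $V^1(x_2)=\bar U'(x_2)$. With $D_j:=\EE_\la V^j$ we obtain
\begin{equation}\label{affine}
D(\la,E)=D_0(\la)+E\tau(\la)D_1(\la).
\end{equation}

\begin{claim}\label{cl:nonzero}
The function $D_1$ does not vanish identically.
\end{claim}

\begin{subproof}
The function $\bar U'$ solves the homogeneous equation for $\la=0$, and it decays. So $V^1=\bar U'+\la\tilde V$, where
\[
\tilde V'=(\la\bar A+\bar G_U)\tilde V+\bar A\bar U',\qquad \tilde V(x_2)=0.
\]
By Lemma \ref{lem:E}, $D_1'(0)=\EE_0\tilde V$.

Let $\la=0$, and let a tilde denote the first variation of a quantity in the direction $\tilde V$. The terms of first order in $\la$ in the linearized conservation laws \eqref{znd} are
\[
(\tilde v+a_0\tilde u)'=\bar u',\qquad (\tilde u-a_0\tilde p)'=-\bar p',\qquad
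\bigl(\tilde e+\bar u\tilde u-a_0(\bar p\tilde u+\bar u\tilde p)\bigr)'=-(\bar p\bar u)'.
\]
So the three expressions in parentheses converge to $[u]$, $-[p]$ and $-[pu]$, where $[\cdot]$ is the increment along the profile. At $\bar U_\infty$ we have $T\tilde s=\tilde e+p\tilde v$. Therefore
\[
T\tilde s\to-[pu]+\bar u_\infty[p]+\bar p_\infty[u]=[p][u].
\]
Let $v_s^{\rm eq}\ge0$ be the derivative in the last assumption of the theorem. The quantity $\hat v$ in \eqref{ell} equals $\tilde v-v_s^{\rm eq}\tilde s$ in the limit. Since $[u]=a_0[p]$ and $[p]<0$,
\[
D_1'(0)=[p]\Bigl(a_0+\sqrt{c(0)}-\frac{a_0v_s^{\rm eq}[p]}T\Bigr)\neq0.\qedhere
\]
\end{subproof}

\begin{claim}\label{cl:high}
There are $R_0,\delta>0$ such that, for $\Re\la\ge0$ and $|\la|\ge R_0$, we have $D_0\ne0$, and $\Gamma:=-\tau D_1/D_0$ satisfies
\begin{equation}\label{Gamma}
|\Gamma(\la)|\le\const|\la|^{-1}e^{-\delta\Re\la}.
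\end{equation}
\end{claim}

\begin{subproof}
Write \eqref{mode} on $[x_2,\infty)$ in the variables $\vp$ of Section \ref{sec:LS} with $B=0$, and multiply $\vp$ and $\alpha$ by $e^{-\la(x-x_2)/a_0}$. This gives \eqref{diag} with $\rho=0$, without $F_j$, and with
\[
X_j=\frac d{dx}-\la\Bigl(\bar\om_j-\frac1{a_0}\Bigr).
\]
The modified $\alpha$ is bounded and satisfies $X_0\alpha=0$.

Prescribe $(\vp_-,\vp_0,\alpha)$ at $x_2$, and integrate as in the first two lines of \eqref{IE}. The kernels acquire the factors $\exp\bigl(\la\int_\xi^x(\bar\om_j-1/a_0)\bigr)$, whose modulus is at most one by \eqref{speeds}. Now $X_j-X_i=\la(\bar\om_i-\bar\om_j)$. The integration by parts in Claim \ref{cl:smooth} therefore shows that, for $i\neq j$, the integral of $n\phi$ along the family $i$ is at most $\const|\la|^{-1}(|\phi|_0+|X_j\phi|_0)$.

Consequently, the square of the integral operator containing the coefficients $n_{ji}$ has norm $O(1/|\la|)$. For large $|\la|$ there is thus a bounded solution, linear in the prescribed data. Since $\vp_+$ consists only of integrals of functions of other families,
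\[
\vp_+(x_2)=\mathcal G_\la(\vp_-,\vp_0,\alpha)(x_2)
\]
with a linear functional $\mathcal G_\la$ of norm $O(1/|\la|)$.

On this solution $\EE_\la$ vanishes, because $\Re\nu>\Re\la/a_0$. By Lemma \ref{lem:E}, $\EE_\la$ is a nonzero linear functional of $(\vp,\alpha)(x_2)$. Hence
\[
\EE_\la=n(\la)\bigl(\vp_+-\mathcal G_\la(\vp_-,\vp_0,\alpha)\bigr)(x_2),\qquad n(\la)\neq0.
\]
For $V^0$, the value $\vp_+(x_2)$ is a fixed nonzero multiple of $e^{\la\om_+x_2}$ by (S1), and the other data are $O(e^{\om_+x_2\Re\la})$. For $V^1$, we have $\vp_+(x_2)=0$, and the other data are constant. Thus, for large $|\la|$,
\[
|D_0|\ge\const|n|\,e^{\om_+x_2\Re\la},\qquad |D_1|\le\const|n|/|\la|,
\]
with positive constants. This gives \eqref{Gamma} with $\delta=\om_+(x_2-x_1)$.
\end{subproof}

\begin{claim}\label{cl:wind}
There is a sequence $\ka_n\to\infty$ such that $\Gamma(i\ka_n)>0$ and $\Im\Gamma(i\ka)$ changes sign at $\ka_n$.
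\end{claim}

\begin{subproof}
The function $\Gamma$ is holomorphic near the closed region of Claim \ref{cl:high}, and $\Gamma(\bar\la)=\overline{\Gamma(\la)}$. By Claim \ref{cl:nonzero} and $\tau(0)\neq0$, it does not vanish identically. We may assume that it has no zero on the half circle $|\la|=R_0$.

For $\ka\ge R_0$, let $\Theta(\ka)$ be the argument of $\Gamma(i\ka)$, continued along the axis and passing each zero on the right. Then $\Theta$ is analytic between zeros, and at each zero it jumps \emph{upwards} by a positive multiple of $\pi$.

The function
\[
I(R):=\int_{-\pi/2}^{\pi/2}\log|\Gamma(Re^{i\phi})|\,d\phi
\]
is continuous. Outside a discrete set of radii, $RI'(R)$ is the increment of $\arg\Gamma$ along the half circle of radius $R$, by the Cauchy--Riemann equations. The argument principle for the half annulus gives $RI'(R)\ge2\Theta(R)-\const$. On the other hand, \eqref{Gamma} gives $I(R)\le\const-2\delta R$. So $\Theta$ is not bounded from below.

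For large $n$, let $\ka_n:=\inf\{\ka:\Theta(\ka)<-2\pi n\}$. Then $\ka_n\to\infty$. Since all jumps are upwards, $\Gamma(i\ka_n)\neq0$. Hence $\Theta$ is analytic near $\ka_n$ and crosses the level $-2\pi n$ there.
\end{subproof}

Put $E_n:=1/\Gamma(i\ka_n)$. By \eqref{Gamma}, $E_n\to\infty$. By \eqref{affine},
\[
D(i\ka,E)=D_0(i\ka)\bigl(1-E\,\Gamma(i\ka)\bigr)\quad\text{for }\ka>R_0.
\]
The function $\Im\Gamma(i\ka)$ is analytic and not identically zero, so all zeros $(\ka,E)$ with $\ka>R_0$ are isolated. Near $(\ka_n,E_n)$, the real part of $1-E\Gamma$ is strictly decreasing in $E$, and its imaginary part changes sign with $\ka-\ka_n$. So the index is $\pm1$, and Theorem \ref{thm:deg} applies. \qed

\subsection{Example}\label{sec:ex}

Consider a polytropic gas with one reversible exothermic reaction. Let $z$ be the fraction of the reactant, let $z_+=1$, and let
\[
pv=T,\qquad h=c_pT+qz,\qquad r_0=k(T)\bigl(k_0e^{-q/T}(1-z)-z\bigr),
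\]
where $c_p>1$, $q>0$, $k_0>0$, and $k$ is smooth and positive. Fix a shock of any strength. Pressure, velocity and temperature behind it have positive derivatives with respect to the shock speed. This gives (S1) and the second assumption of Theorem \ref{thm:two}.

We can write $r_0=\tilde k(T)(Z_0(T)-z)$ with $\tilde k>0$, $0<Z_0<1$ and $0<Z_0'=O(q)$. Let $q$ be small. The conservation laws express $\bar p,\bar u,\bar T$ as smooth functions of $q(1-\bar z)$, close to the subsonic state behind the shock. Hence $\bar z$ decreases to a nondegenerate equilibrium, and (S2) holds.

At the end state, $dh=T\,ds+v\,dp$ yields
\[
h_{pz}=-\frac q{c_pp},\qquad r_p=\frac{\tilde kZ_0'v}{c_p},\qquad \Lambda=\tilde k\Bigl(1+\frac{qZ_0'}{c_p}\Bigr).
\]
So \eqref{cdef} holds with one term, and $c(0)=C^{-2}+O(q^2)<a_0^2$. This is (S3).

Along the profile, $dv=-a_0^2\,dp$ and $dh=v\,dp$. Hence $(a_0^2-C^{-2})\,dp=q\,dz/(c_pp)$, and the pressure decreases. Finally, for variations through equilibrium states at constant pressure we have $T\,ds=(c_p+qZ_0')\,dT$ at $\bar U_\infty$, so $v_s^{\rm eq}>0$.

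All assumptions of Theorem \ref{thm:two} are therefore satisfied. For this gas with the kinetics \eqref{two}, the reactive Euler equations have galloping detonations at arbitrarily large activation energies.

\end{document}
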